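\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\db}{\bar\partial}
\newcommand{\dE}{{\rm d}_E}
\newcommand{\D}{\mathbb D}

\title{Stability of determination of the genus of a Riemann surface from its DN-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet-to-Neumann map $\Lambda$ of a surface determines numbers $s_1\ge s_2\ge\dots\ge0$, and the genus is the number of nonzero ones. The genus is unstable under perturbations of $\Lambda$, but each $s_j$ is stable. We ask whether a small $s_{m+1}$ forces $\Lambda$ to be close to the DN map of a surface of genus at most $m$. The true genus is arbitrary and no reference surface is given. For $m=0$ the distance is comparable to $s_1$, with absolute constants. For any $m$, on surfaces with a boundary collar of given width, it is $O(1/\log s_{m+1}^{-1})$, and it is comparable to $s_{m+1}$ if $s_m$ is bounded below. For $m\ge15$ the logarithm is optimal, and without the collar there is no estimate at all.
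\end{abstract}

\noindent{\bf Key words:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, Hilbert transform, unknown topology, sharp stability estimates.

\section*{Introduction}
\subsubsection*{EIT problem with unknown topology}

$\bullet$ Fix an oriented circle $\Gamma$ with length element $dl$ and tangential derivative $\partial_\gamma$. A {\it surface} is a smooth compact connected oriented two-dimensional Riemannian manifold $M$ with boundary $\Gamma$. Let $u^f$ be the harmonic extension to $M$ of a function $f$ on $\Gamma$, and let $\Lambda f=\partial_\nu u^f$ be the {\it DN map}. We work with its form
$$E_M(f,h)=(\Lambda f,h)_{L_2(\Gamma)},\qquad E_M(f)=E_M(f,f)=\|du^f\|^2_{L_2(M)},$$
which is an inner product on $\mathfrak h=H^{1/2}(\Gamma;\mathbb C)/\mathbb C$. It depends only on the conformal structure of $M$.

$\bullet$ Lassas and Uhlmann \cite{LU} proved that $\Lambda$ determines this conformal structure. Other proofs and reconstruction procedures are due to Belishev \cite{B} and to Henkin and Michel \cite{HM}. Belishev also found a formula for the topology: the operator $I+(\Lambda\partial_\gamma^{-1})^2$ on functions of mean zero has rank $2\,{\rm gen}\,M$.

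Belishev and Korikov \cite{BK} showed that the surface depends continuously on $\Lambda$ in the Teichm\"uller metric, and Korikov \cite{K2} obtained quantitative estimates. These results require the topology to be known. Indeed, attaching small handles changes $\Lambda$ arbitrarily little \cite{K1}. In the opposite direction, if the DN maps of surfaces of a fixed genus approach the DN map of a given surface of lower genus, then their Schottky doubles degenerate \cite{K4,K5}.

$\bullet$ Inexact data therefore cannot reveal the true genus. What one can hope to find is a genus that {\it suffices to explain the data}. The natural candidate is obtained by replacing the rank in Belishev's formula with the numerical rank. This leads to the question studied here.

{\it If $\Lambda$ almost satisfies the rank condition for genus $m$, is it close to the DN map of some surface of genus at most $m$, and how close?}

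This is an existence problem. No second surface is given for comparison, so it has to be constructed. The model is rational approximation. There, Kronecker's rank formula for Hankel operators has an exact stable version, the Adamyan--Arov--Krein theorem \cite{AAK}: the error of the best approximation of rank $m$ is the $(m+1)$-st singular number.

\subsubsection*{The numbers $s_j$}

$\bullet$ Put
$$Q(f,h)=i\int_\Gamma f\,d\bar h,\qquad Q(f)=Q(f,f),\qquad T=-i\Lambda^{-1}\partial_\gamma,$$
so that $Q(f,h)=E_M(Tf,h)$. Up to a constant factor, $T$ is the Hilbert transform of $M$. It is an injective self-adjoint contraction of $(\mathfrak h,E_M)$. Its eigenspaces for $1$ and $-1$ consist of the traces of holomorphic and antiholomorphic functions. If ${\rm gen}\,M=g$, the rest of the spectrum consists of $2g$ eigenvalues
$$\pm e^{-s_1},\dots,\pm e^{-s_g},\qquad s_1\ge\dots\ge s_g>0;$$
see \cite{B} and \cite[Lemma 2.1]{K3}. The numbers $e^{-s_j}$ are the cosines of the Poincar\'e duality angles of $M$ \cite{Sh}. We put $s_j=0$ for $j>g$.

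$\bullet$ We compare DN maps by the relative error in energy:
$$\dE(M,N)=\sup_{0\ne f\in\mathfrak h}\Big|\log\frac{E_M(f)}{E_N(f)}\Big|,\qquad \varrho_m(M)=\inf_{{\rm gen}\,N\le m}\dE(M,N).$$
Smooth real $f$ suffice in the supremum. When small, $\dE(M,N)$ is comparable to the operator norm of $\Lambda_M^{-1/2}(\Lambda_N-\Lambda_M)\Lambda_M^{-1/2}$. As is checked in Section \ref{prel},
\begin{equation}\label{lower}
|s_j(M)-s_j(N)|\le\dE(M,N),\qquad\text{whence}\qquad s_{m+1}(M)\le\varrho_m(M).
\end{equation}
Our question is whether the last inequality can be reversed.

We say that $M$ has a {\it collar of width} $\ell$ if a neighbourhood of $\Gamma$ is conformally equivalent to $\{e^{-\ell}<|z|\le1\}$. Every surface has a collar. Prescribing its width is the analogue of assuming that a conductivity is known near the boundary. It bounds neither the genus nor the degeneration of the interior.

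\subsubsection*{Main results}

$\bullet$ For $m=0$, no a priori information is needed.

\begin{theorem}\label{T1}
There are absolute constants $c,C>0$ such that every surface with $s_1(M)\le c$ satisfies
$$s_1(M)\le\varrho_0(M)\le C\,s_1(M).$$
\end{theorem}

\begin{theorem}\label{T2}
Let $m\ge1$ and $\ell,s_*>0$. Let $M$ be a surface of any genus with a collar of width $\ell$.

{\rm a)} One has $\ \varrho_m(M)\le \dfrac{C(m,\ell)}{\log\big(2+1/s_{m+1}(M)\big)}$.

{\rm b)} If $s_m(M)\ge s_*$, then $\ s_{m+1}(M)\le\varrho_m(M)\le C(m,\ell,s_*)\,s_{m+1}(M)$.
\end{theorem}

The logarithm and the additional hypotheses cannot be removed.

\begin{theorem}\label{T3}
Let $m\ge15$ and $\ell>0$. Let $g=m$ or, more generally, let $6g+2m-1<m(m+1)/2$. There is $c>0$ such that for every small $\delta>0$ there exist

{\rm a)} a surface with a collar of width $\ell$, $s_{m+1}\le\delta$ and $\varrho_g\ge c/\log(1/\delta)$;

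{\rm b)} a surface with $s_{m+1}\le\delta$ and $\varrho_g\ge c$.
\end{theorem}

Thus the Adamyan--Arov--Krein theorem survives, up to a constant, for $m=0$ and at a gap in the spectrum. In these cases the data themselves certify the existence of a model of genus $m$ with an error of optimal order. In general the numerical rank underestimates the topology: data of numerical rank $2m$ may need about $m^2/12$ handles to be fitted with better than logarithmic accuracy.

The constants in Theorem \ref{T2} come from a compactness argument and are not explicit. We do not know the optimal modulus in Theorem \ref{T2}a) for $1\le m\le14$.

$\bullet$ Each upper bound is proved by constructing an almost holomorphic map from a part of $M$ to a surface of low genus. The unwanted handles lie in the remaining part, which carries little energy. Theorem \ref{T1} is proved in Section \ref{disc}, Theorem \ref{T2} in Section \ref{surf}, and Theorem \ref{T3} in Section \ref{ex}.

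\section{Preliminaries}\label{prel}

Norms without a subscript are $L_2$-norms. The quantities $s_j$ and $\varrho_m$ do not change if the boundary of $M$ is reparametrized. So we may identify $\Gamma$ with the boundary of the unit disc $\D$ by any orientation preserving diffeomorphism.

\subsubsection*{Energy identities}

$\bullet$ By Stokes' theorem, any complex function $v$ of finite energy on a surface obeys
\begin{equation}\label{stokes}
\|\partial v\|^2-\|\db v\|^2=Q(v),\qquad \|dv\|^2=Q(v)+2\|\db v\|^2,
\end{equation}
where $Q$ is evaluated on the boundary values. Hence $u^f$ minimizes $\|\db v\|$ among the extensions of $f$, and
\begin{equation}\label{defect}
2\|\db u^f\|^2=E_M((1-T)f,f).
\end{equation}
Together with (\ref{stokes}) we use the following consequence of the Leibniz rule:
\begin{equation}\label{leib}
\|Z\,dv\|\le\|d(Zv)\|+\sup|v|\,\|dZ\|.
\end{equation}

$\bullet$ Define the dual form
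$$E^*_M(f)=\sup_h\frac{|Q(f,h)|^2}{E_M(h)}=E_M(Tf).$$
The min-max values of $E_M^*/E_M$ are the numbers $e^{-2s_j}$, each taken twice. Replacing $M$ by $N$ changes each of $E$, $E^*$ by a factor of at most $e^{\dE(M,N)}$. This proves (\ref{lower}). Also,
\begin{equation}\label{dual}
E_M^*\le E_M\le e^{2s_1}E_M^*,
\end{equation}
and the last constant is optimal. For smooth $f$, the number $E_M^*(f)$ is the minimum of $\|\theta\|^2$ over closed $1$-forms $\theta$ that restrict to $df$ on $\Gamma$. Indeed, $E^*_M(f)\le\|\theta\|^2$ by Stokes' theorem, with equality for $\theta=*du^h$, $\Lambda h=\partial_\gamma f$.

$\bullet$ If $M$ has a collar of width $\ell$ and $\Gamma$ is parametrized by the collar coordinate, separation of variables gives
\begin{equation}\label{collar}
\tanh\ell\cdot E_\D\le E_M\le\coth\ell\cdot E_\D .
\end{equation}
If, moreover, $f$ has mean zero, then $|u^f|\le CE_M(f)^{1/2}$ on any fixed interior circle of the collar. By the maximum principle, the same bound holds on the part of $M$ enclosed by that circle.

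\subsubsection*{Maps and deformations}

$\bullet$ Let $F$ be a smooth map between Riemann surfaces, written locally as $\zeta=F(z)$. For a real form $\theta=2\Re(\phi\,d\zeta)$, direct calculation gives
\begin{equation}\label{pull}
|F^*\theta|^2dA=F^*(|\theta|^2dA)+8\big[\Re(\phi^2F_zF_{\bar z})+|\phi F_{\bar z}|^2\big]d^2z .
\end{equation}
The first term in brackets changes sign when $\theta$ is replaced by $*\theta$.

$\bullet$ Let $\mu$ be a smooth Beltrami differential on a surface $N$, compactly supported in the interior, with $\sup|\mu|\le1$. There is a conformal structure $N^\mu$ on $N$ such that
\begin{equation}\label{deform}
E_{N^\mu}(f)=E_N(f)+8\Re\int_N\mu\,v_\zeta^2\,d^2\zeta+O(\sup|\mu|^2)E_N(f)
\end{equation}
for real $f$ with harmonic extension $v$ to $N$. The constant in $O$ is absolute. To see this, write $8\Re(\mu v_\zeta^2)d^2\zeta=\langle S\,dv,dv\rangle dA$ with $S$ symmetric and trace-free. Since $\det e^S=1$, the expression $\langle e^Sdv,dv\rangle dA$ is the Dirichlet integrand of a conformal structure. Passing from $v$ to the minimizer for this structure changes the energy only in the second order.

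\section{Approximation by a disc}\label{disc}

In this section all constants are absolute.

\subsection{Construction of the disc}

$\bullet$ Identify $\Gamma$ with $\partial\D$ by an arbitrary orientation preserving diffeomorphism. For $c\in\D$ put
$$b_c(\zeta)=\frac{\zeta-c}{1-\bar c\zeta},\qquad u_{c,n}=u^{b_c^n},\qquad a_c=\|\db u_{c,1}\|^2 .$$
We have $2a_c=E_M(b_c)-E_\D(b_c)\to0$ as $|c|\to1$. Indeed, the two DN maps have the same principal symbol, and $b_c\to0$ weakly in $\mathfrak h$.

\begin{lemma}\label{Ldisc}
If $a>0$ is small enough and $a_c\le a$ for all $c$, then there is a surface $N$ of genus zero with $E_M\ge(1-Ca)E_N$.
\end{lemma}

For an interior point $p\in M$, let $F(p)\in\D$ be the conformal barycenter, in the sense of Douady and Earle \cite{DE}, of the harmonic measure at $p$. It is the unique $c$ with $u_{c,1}(p)=0$. Put
$$\sigma(p)=u_{F(p),2}(p).$$
For $M=\D$ one has $F={\rm id}$ and $\sigma=0$. Below, the balls $B(c,r)$, lengths in $\D$ and derivatives of $F$ refer to the hyperbolic metric.

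\begin{lemma}\label{Lbar}
The maps $F$ and $\sigma$ are smooth in the interior of $M$, and $\sigma\to0$ at $\Gamma$. The map $F$ extends to a Lipschitz map $M\to\mathbb C$ which is the identity on $\Gamma$. If $a_c\le1$, the integrals over $\{F\in B(c,10),\ |\sigma|\le1/2\}$ satisfy
\begin{equation}\label{loc}
\int|dF|^2\le C,\qquad\int\big(|\db F|^2+|d\sigma|^2+|\sigma|^2|dF|^2\big)\le Ca_c .
\end{equation}
\end{lemma}

Lemma \ref{Lbar} is proved in Appendix \ref{AppA}. We now deduce Lemma \ref{Ldisc}.

$\bullet$ {\it The conformal structure.} For a real harmonic function $v$ on $\D$ put
$$\beta(v)=8\Re\int_{\{|\sigma|\le0.05\}}v_\zeta^2(F)\,F_zF_{\bar z}\,d^2z .$$
Write the holomorphic function $v_\zeta^2$ at a point $c$ as its average against a smooth radial bump in the Euclidean disc $|\zeta-c|<(1-|c|)/2$. This gives
$$\beta(v)=8\Re\int_\D\mu\,v_\zeta^2\,d^2\zeta,$$
where $\mu$ is smooth and independent of $v$, and $|\mu(\zeta)|\le C\sqrt{a_\zeta}$ by (\ref{loc}). Since $a_\zeta\to0$ at the boundary, we can make $\mu$ compactly supported by changing it by at most $a$. Let $N=\D^\mu$.

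Fix a smooth real $f$ with $E_\D(f)=1$. Let $u$ and $v$ be its harmonic extensions to $M$ and $\D$, and let $dh=*dv$. By (\ref{deform}),
\begin{equation}\label{EN}
E_N(f)=1+\beta(v)+O(a),\qquad \beta(h)=-\beta(v)=O(\sqrt a).
\end{equation}

$\bullet$ {\it Cutting off the handles.} We cut $M$ along short level curves selected by the coarea formula. A similar device is used in another setting in \cite{DS}.

Take a maximal $1$-separated set $\{c_j\}\subset\D$. Take smooth functions $0\le\varphi_j\le1$ with uniformly bounded gradients, equal to $1$ on $B(c_j,1)$ and supported in $B(c_j,2)$. For numbers $t_j\in(0.3,0.4)$ put
$$\psi_j=|\sigma|+\tfrac14\varphi_j(F),\qquad M'=\Gamma\cup\{\psi_j\le t_j\ \text{for all }j\}.$$
Then $\{|\sigma|\le0.05\}\subset M'\subset\{|\sigma|\le0.15\}$. In particular, $M'$ contains a neighbourhood of $\Gamma$. Every point of $\partial M'\setminus\Gamma$ lies on one of the sets
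$$L_j=S_j\cap\{\psi_j=t_j\},\qquad S_j=\{F\in B(c_j,2),\ 0.05\le|\sigma|\le0.15\}.$$
Only finitely many $S_j$ are nonempty, and they have bounded overlap. By (\ref{loc}), $\int_{S_j}(|dF|^2+|d\psi_j|^2)\le Ca$. The coarea formula and Chebyshev's inequality give a set of $t_j$ of positive measure for which
\begin{equation}\label{level}
\int_{L_j}|dF|\,ds\le Ca,\qquad\int_{L_j}|du|\,ds\le C\sqrt a\,\|du\|_{L_2(S_j)} .
\end{equation}
By Sard's theorem we can also arrange that $\partial M'\setminus\Gamma$ consists of finitely many piecewise smooth closed curves $\mathcal C$.

By (\ref{level}), the curves $F(\mathcal C)$ have total length at most $Ca$ in any unit ball. For small $a$, none of them can leave the unit ball centered at one of its points. So each $F(\mathcal C)$ has length at most $Ca$.

$\bullet$ {\it The estimate.} Put $\lambda_j=\sup_{B(c_j,3)}|dh|$. By the mean value property, $\sum\lambda_j^2\le C$. Let $h_{\mathcal C}$ be one of the values of $h\circ F$ on $\mathcal C$. Then $|h\circ F-h_{\mathcal C}|\le Ca\lambda_j$ on $\mathcal C\cap L_j$. Integration by parts along $\mathcal C$ and (\ref{level}) yield
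$$\sum_{\mathcal C}\Big|\int_{\mathcal C}u\,F^*dh\Big|=\sum_{\mathcal C}\Big|\int_{\mathcal C}(h\circ F-h_{\mathcal C})\,du\Big|\le Ca^{3/2}\|du\| .$$
Since $\int_\Gamma f\,dh=1$, Stokes' theorem on $M'$ gives
\begin{equation}\label{pair}
1\le\|du\|\,\big(\|F^*dh\|_{L_2(M')}+Ca^{3/2}\big).
\end{equation}
Next, $|dh|^2dA=d(h*dh)$ and the form $*dh$ is exact. Therefore
$$\Big|\int_{M'}F^*(|dh|^2dA)-1\Big|\le\sum_{\mathcal C}\Big|\int_{\mathcal C}F^*\big((h-h_{\mathcal C})*dh\big)\Big|\le Ca^2 .$$
Integrate (\ref{pull}) over $M'$ with $\theta=dh$. By (\ref{loc}), the last term contributes at most $Ca\sum\lambda_j^2$. The same bound holds for the middle term over the set $\{|\sigma|>0.05\}$. Hence
$$\|F^*dh\|^2_{L_2(M')}\le1+\beta(h)+Ca.$$
With (\ref{pair}) and (\ref{EN}) we get $E_M(f)\ge1+\beta(v)-Ca\ge(1-C'a)E_N(f)$. Lemma \ref{Ldisc} is proved.

\subsection{Proof of Theorem \ref{T1}}

$\bullet$ First suppose that $\varrho_0(M)$ is small. By the Riemann mapping theorem, any surface of genus zero is $\D$ with some parametrization of the boundary. Choose a parametrization for which $\varepsilon=\dE(M,\D)$ is small.

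Since $Q(b_c,\cdot)=E_\D(b_c,\cdot)$, we have $E_M((1-T)b_c,\cdot)=(E_M-E_\D)(b_c,\cdot)$. Hence $E_M((1-T)b_c)\le C\varepsilon^2$. Every point $\lambda$ of the spectrum of $T$ is negative or at least $e^{-s_1}$, so $1-\lambda\le s_1+(1-\lambda)^2$. By (\ref{defect}),
$$a_c\le C(s_1+\varepsilon^2)=:a .$$
Lemma \ref{Ldisc} gives $N$ with $E_M\ge(1-Ca)E_N$. Since $E_N^*=E_N$, this and (\ref{dual}) imply
$$E_M\le e^{2s_1}E_M^*\le e^{2s_1}(1-Ca)^{-1}E_N .$$
Letting $\varepsilon\to\varrho_0$, we obtain $\varrho_0\le C(s_1+\varrho_0^2)$. Thus there are absolute constants $\varepsilon_1,C_1$ such that
\begin{equation}\label{boot}
\varrho_0(M)\le\varepsilon_1\quad\Longrightarrow\quad\varrho_0(M)\le C_1s_1(M).
\end{equation}

$\bullet$ Now let $M$ be any surface with $C_1s_1(M)<\varepsilon_1$. Choose a collar coordinate $z$. Let $M_t$ be $M$ with the annulus $A_t=\{1\le|z|\le e^t\}$ attached, the new boundary being identified with $\Gamma$ radially. Radial stretching and the quasi-invariance of the Dirichlet integral show that $\varrho_0(M_t)$ is continuous in $t\ge0$. By (\ref{collar}), it tends to $0$ as $t\to\infty$.

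We claim that $s_1(M_t)\le s_1(M)$. Let the closed form $\theta$ realize $E_{M_t}^*(f)$. On $A_t$ it has a primitive equal to $f$ on the outer circle. Let $f_0$ be the trace of this primitive on $\partial M$. Extending the primitive by $u^{f_0}$, we get
$$E_{M_t}(f)\le\|\theta\|^2_{L_2(A_t)}+e^{2s_1(M)}E^*_M(f_0)\le e^{2s_1(M)}\|\theta\|^2_{L_2(M_t)} ,$$
which proves the claim.

By (\ref{boot}), the continuous function $\varrho_0(M_t)$ omits the interval $(C_1s_1(M),\varepsilon_1]$. Since it tends to zero, $\varrho_0(M)\le C_1s_1(M)$. Theorem \ref{T1} is proved.

\section{Approximation by a surface of genus $m$}\label{surf}

By (\ref{collar}), $\varrho_m$ is bounded on the surfaces with a collar of width $\ell$. So, if either part of Theorem \ref{T2} fails, it fails along a sequence $M_n$ with
$$0<\delta_n=s_{m+1}(M_n)\to0 .$$
It suffices to prove the required estimate along a subsequence of any such sequence. Accordingly, we pass to subsequences freely, take $n$ large, and mostly omit the index $n$. Constants may depend on the sequence but not on $n$. We parametrize $\Gamma$ by the collar coordinate $z$ and write $|z|=e^{-\ell t}$, $0\le t<1$.

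\subsection{Almost holomorphic functions}\label{almost}

$\bullet$ Let $\mathfrak h_\pm$ be the positive and negative spectral subspaces of $T$. Let $\mathscr H_n\subset\mathfrak h_+$ be the orthogonal complement of $m$ orthonormal eigenvectors with eigenvalues $e^{-s_1},\dots,e^{-s_m}$. For $f\in\mathscr H_n$,
\begin{equation}\label{Hn}
E_M(f)\le e^\delta Q(f),\qquad2\|\db u^f\|^2\le\delta E_M(f).
\end{equation}
Let $H_+$ be the closed span of $z,z^2,\dots$ with the norm $Q^{1/2}$, and let $\Pi$ be the Fourier projection onto $H_+$. Since $Q(\Pi f)\ge Q(f)$, the map $\Pi:\mathfrak h_+\to H_+$ is bounded below. It is also onto. Indeed, an element $h\in H_+$ orthogonal to the range lies in $\mathfrak h_-$, so $Q(h)\le0$ and $h=0$. Therefore $\Pi\mathscr H_n$ is closed and has codimension $m$. Let $p_n$ be the orthogonal projection onto it.

$\bullet$ Let $f\in\mathscr H_n$ have mean zero and $E_M(f)\le1$. In the collar,
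$$u^f=U+\overline V+b\log|z|,$$
where $U,V$ are Laurent series without constant terms. By (\ref{Hn}), $\|dV\|+|b|\le C\sqrt\delta$. Fix a cutoff $\eta$ equal to $1$ for $t\le0.8$ and supported in $t<0.9$. Put
$$\hat f=u^f-\eta\,(\overline V+b\log|z|).$$
This function is holomorphic for $0<t<0.8$. On $M\setminus\{t<0.1\}$ it obeys
\begin{equation}\label{hat}
\sup|\hat f|+\|d\hat f\|\le C,\qquad\sup|\hat f-u^f|+\|\db\hat f\|\le C\sqrt\delta .
\end{equation}

For $h\in H_+$ define $S_nh=\hat f$, where $f\in\mathscr H_n$ and $\Pi f=p_nh$. By Montel's theorem and a diagonal argument, we may assume that $S_nh\to Sh$ locally uniformly in $0<t<0.8$ for every $h$. We may also assume that orthonormal bases of ${\rm Ker}\,p_n$ converge weakly. Let $K\subset H_+$ be the orthogonal complement of the limit vectors. Then ${\rm codim}\,K\le m$, and $p_nh\to h$ for $h\in K$. Hence
$$Sh=h+Rh\qquad(h\in K),$$
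where $Rh$ is a series in negative powers of $z$.

Apply (\ref{stokes}) to the part of $M$ enclosed by the circle $|z|=r_0:=e^{-0.7\ell}$. In the limit we get $i\int_{|z|=r_0}Sh\,d\overline{Sh}\ge0$. As in the classical area theorem, this gives
\begin{equation}\label{area}
|Rh(z)|\le C\|h\|_{0}\quad(t\le0.6),\qquad\|h\|_0^2:=\sum_{j\ge1} j|h_j|^2r_0^{2j}.
\end{equation}

\begin{lemma}\label{Lxy}
There are $X,Y\in S(K)$, an integer $k\ge1$, a small $c>0$, and an annulus $\mathscr A\subset\{0.2<t<0.6\}$ homotopic to $\Gamma$, with the following properties. The map $X$ is a $k$-fold covering of $\{1-4c\le|\zeta|\le1+4c\}$ by $\mathscr A$, with $|X|$ increasing towards $\Gamma$. The function $Y$ separates the points of every fiber.
\end{lemma}

\begin{proof}
For large $J$, choose a nonzero $h=\sum_{j=1}^{m+1}h_{jJ}z^{jJ}\in K$. The function $\max_j(J^{-1}\log|h_{jJ}|-j\ell t)$ has at most $m$ corners. So it is linear on a subinterval of $[0.2,0.6]$ of length $0.4/(m+1)$. On the middle third of this interval, one term $h_kz^k$ exceeds each of the others by a factor $e^{c'J}$, with $c'>0$ independent of $J$. By (\ref{area}), it also exceeds $Rh$ by such a factor. Thus $X=Sh=h_kz^k(1+O(e^{-c'J}))$ on an annulus of fixed width. For large $J$, the map $X$ is therefore a covering of a round annulus by a smaller annulus.

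Suppose that no element of $S(K)$ separates the points of any fiber. Then each fiber contains two points $z\ne z'$ at which all elements of $S(K)$ agree. Take such pairs $z_i,z_i'$ in $m+1$ different fibers. By (\ref{area}), the functionals $h\mapsto Rh(z_i)-Rh(z_i')$ extend from $K$ to functionals $\lambda_i$ on $H_+$ that are bounded in $\|\cdot\|_0$. The $m+1$ functionals $h(z_i)-h(z_i')+\lambda_i(h)$ vanish on $K$, so they are linearly dependent. Testing the dependence on $h=z^j$ gives
$$\sum_i\alpha_i\big(z_i^j-z_i'^{\,j}\big)=O(\sqrt j\,r_0^j),\qquad\alpha\ne0 .$$
This is impossible, since the points are distinct and have moduli greater than $r_0$.

So some $Y$ separates one fiber, and hence all fibers outside a discrete set. Choose a circle that misses this set and rescale $X$.
\end{proof}

Let $x,y$ be the functions of the form $S_nh$ that converge to $X,Y$. For large $n$ they have the properties in Lemma \ref{Lxy}, with $3c$ in place of $4c$. Let $M^\circ$ be the part of $M$ enclosed by the curve $\Gamma^\circ=\{|x|=1\}\subset\mathscr A$. By (\ref{hat}) and the maximum principle, $|x|\le1-2c$ on the part enclosed by the curve $\{|x|=1-3c\}\subset\mathscr A$. In particular,
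$$\mathscr B=\{p\in M^\circ:\ |x(p)|\ge1-c\}$$
is an annulus contained in $\mathscr A$.

\subsection{Construction of the surface $N$}\label{constr}

$\bullet$ We use the generalized argument principle, as in \cite{HM,BK}, although $x,y$ are now only almost holomorphic. Let $P(\zeta,w)$ be the monic polynomial of degree $k$ in $w$ whose roots have the power sums
$$\frac1{2\pi i}\int_{|x|=1+3c}\frac{y^j\,dx}{x-\zeta},\qquad j=1,\dots,k .$$
Its coefficients are holomorphic for $|\zeta|<1+3c$, and $P=P_n$ converges to a limit $P_\infty$.

Inside the contour, the form $dy\wedge dx$ is supported in $\{|x|\le1-2c\}$, and $\int|dy\wedge dx|\le C\sqrt\delta$ by (\ref{hat}). By Stokes' theorem, for $1-c\le|\zeta|\le1+2c$ the integrals above equal $\sum_{x(p)=\zeta}y(p)^j+O(\sqrt\delta)$. Hence the function
$$Z=P(x,y)$$
is $O(\sqrt\delta)$ on the annulus $1-c\le|x|\le1+2c$, where it is holomorphic. So $Z$ and $dZ$ are $O(\sqrt\delta)$ on $\Gamma^\circ$. Also $\|\db Z\|+\|\db(Zx)\|\le C\sqrt\delta$ on $M^\circ$. Now (\ref{stokes}) and (\ref{leib}) give
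\begin{equation}\label{Z}
\int_{M^\circ}\big(|dZ|^2+|Z|^2|dx|^2\big)\le C\delta .
\end{equation}

$\bullet$ By Lemma \ref{Lxy}, the discriminant of $P_\infty$ has no zeros for $1-4c\le|\zeta|\le1+2c$. Hence the discriminant of $P$ has at most $q$ zeros in $\overline\D$, counted with multiplicity, for a fixed $q\ge1$. They lie in $|\zeta|<1-3c$. If $\zeta\in\overline\D$ is at distance at least $\rho\in(0,1]$ from these zeros, then the roots of $P(\zeta,\cdot)$ are at least $\rho^q/C$ apart.

Put $A=kq+5$. For a small fixed $\alpha>0$ consider the pairs
$$\tau=\delta^{\alpha A^{2j}},\qquad r=\tau^A\qquad(j=0,\dots,q^2).$$
The intervals $[r/4,4\tau]$ are disjoint for small $\delta$. Choose one that contains no distance between two zeros. Then there are zeros $\xi_i$, more than $4\tau$ apart, such that every zero is within $r/4$ of one of them. Put $\varepsilon=r^{k(q+1)}$. We take $\alpha$ so small that, for every $j$,
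\begin{equation}\label{scales}
\sqrt\delta/\varepsilon\le r^{q+1}.
\end{equation}

$\bullet$ Over $\overline\D\setminus\bigcup\{|\zeta-\xi_i|<r/2\}$, the curve $P=0$ is an unbranched $k$-fold covering. Extend it to a branched covering $\pi:N^\circ\to\overline\D$ which is branched only over the points $\xi_i$.

If $|Z(p)|<\varepsilon$, then $y(p)$ is within $r^{q+1}$ of a root of $P(x(p),\cdot)$. If also $|x(p)-\xi_i|>r/2$ for all $i$, this root is unique. It defines a point $F(p)\in N^\circ$. The map $F$ is smooth and $\pi\circ F=x$.

The map $F$ sends $\mathscr B$ conformally onto $\{|\pi|\ge1-c\}$. Every component of $N^\circ$ meets this set, so $N^\circ$ is connected. Glue $M\setminus M^\circ$ to $N^\circ$ by $F$, and call the resulting surface $N$. Extend $F$ to $M\setminus M^\circ$ as the identity.

$\bullet$ Let $\chi_1$ be a cutoff in $|Z|/\varepsilon$, equal to $1$ for $|Z|\le\varepsilon/4$ and to $0$ for $|Z|\ge\varepsilon/2$. Let $\chi_2$ be a cutoff in $x$ with gradient $O(1/r)$, equal to $0$ on the discs $|x-\xi_i|\le r$ and to $1$ outside the discs $|x-\xi_i|<2r$. Put $\chi=\chi_1\chi_2$, and extend these functions by $1$ outside $M^\circ$.

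Since $x:M^\circ\to\overline\D$ has degree $k$, we have $\int_{|x-\xi_i|<2r}|dx|^2\le C(r^2+\delta)$. Together with (\ref{Z}) and (\ref{scales}), this gives
\begin{equation}\label{chi}
\|d\chi_1\|\le Cr^{q+1},\qquad\int|d\chi_1||dx|\le Cr^{2q+2},\qquad\int|d\chi_2||dx|\le Cr .
\end{equation}

\subsection{Comparison of the DN maps}\label{compar}

\begin{lemma}\label{Ltr}
If a real $1$-form $\theta$ on $N$ satisfies $|\theta|\le C\tau^{-2}|d\pi|$ on $N^\circ$, then
$$\int_M\chi|F^*\theta|^2\le\|\theta\|^2+C'\tau .$$
\end{lemma}

\begin{proof}
For almost every point of $N^\circ$, let ${\rm deg}$ be the sum of $\chi\,{\rm sign\,Jac}\,F$ over its preimages. Almost every horizontal chord of $\D$ has $k$ lifts to $N^\circ$. On each lift, ${\rm deg}=1$ near the ends, and the variation of ${\rm deg}$ is at most the integral of $|d\chi|$ over the preimage of the lift. By the coarea formula for $\Im x$ and (\ref{chi}),
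$$\int_{N^\circ}|{\rm deg}-1|\,\pi^*d^2\zeta\le C\int|d\chi||dx|\le Cr .$$
So the first term in (\ref{pull}) contributes $\|\theta\|^2+O(r\tau^{-4})$. The other terms contribute $O(\sqrt\delta\,\tau^{-4})$. It remains to note that $\sqrt\delta\le r\le\tau^5$.
\end{proof}

Let $f$ be smooth and real, with mean zero and $E_N(f)=1$. Let $u$ and $v$ be its harmonic extensions to $M$ and $N$. Since $N$ contains the collar $t<0.2$, the function $v$ is bounded on a fixed neighbourhood of $N^\circ$. Hence $|dv|\le C\tau^{-2}|d\pi|$ at the points of $N^\circ$ where all $|\pi-\xi_i|\ge\tau^2$.

$\bullet$ {\it Upper bound.} Let $\lambda$ be the function on $N$ that equals $0$ for $|\pi-\xi_i|\le\tau^2$, equals $1$ outside the sets $|\pi-\xi_i|<\tau$, and is linear in $\log|\pi-\xi_i|$ in between. As $v$ is harmonic,
$$\|d(\lambda v)\|^2=1+\int v^2|d\lambda|^2\le1+C/\log(1/\tau).$$
The function $\chi\cdot(\lambda v)\circ F$ extends $f$ to $M$, and $\chi_2=1$ on its support. Lemma \ref{Ltr} and the first estimate in (\ref{chi}) give
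$$E_M(f)\le1+C/\log(1/\tau).$$
In particular, $u$ is bounded on $M^\circ$.

$\bullet$ {\it Lower bound.} Each component of $\{|\pi-\xi_i|<\tau\}$ is a unit disc with the coordinate $((\pi-\xi_i)/\tau)^{1/e}$ for some $e\le k$. On it write $*dv=dh$, with $h=0$ at the center. Multiply $h$ by a cutoff that vanishes for $|\pi-\xi_i|\le\tau^2$ and equals $1$ for $|\pi-\xi_i|\ge2\tau^2$. This turns $*dv$ into a closed form $\theta$ that satisfies the hypothesis of Lemma \ref{Ltr}, and $\|\theta-*dv\|\le C\tau^{1/k}$. By Stokes' theorem and (\ref{chi}),
$$1=\int_\Gamma f\theta=\int\chi\,du\wedge F^*\theta+\int u\,d\chi\wedge F^*\theta\le E_M(f)^{1/2}(1+C\tau^{1/k})+Cr\tau^{-2}.$$

Since $\tau\le\delta^\alpha$, the two bounds imply
\begin{equation}\label{logest}
\dE(M,N)\le C/\log(1/\delta).
\end{equation}

\subsection{The genus of $N$}

$\bullet$ Suppose that ${\rm gen}\,N>m$ along a subsequence. Close up $N$ by the disc $\{|z|\ge1\}\cup\{\infty\}$. Since $\dim K^\perp\le m$, the closed surface carries a holomorphic differential $\omega_n\ne0$ with
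$$\int_{\Gamma^\circ}h\,\omega_n=0\qquad(h\in K^\perp).$$
On $N^\circ$ write $\omega_n=\phi\,d\pi$, and normalize by $\max_{\Gamma^\circ}|\phi|=1$.

The function $\phi\prod_i(\pi-\xi_i)$ is holomorphic on $N^\circ$. By the maximum principle it is bounded by a constant. Hence $|\phi\circ F|\le Cr^{-q}$ on $M^\circ\cap{\rm supp}\,\chi$. On each component of $\{|\pi-\xi_i|<\tau\}$, the function $(\pi-\xi_i)\phi$ is $O(\tau^{-q})$ and vanishes at the center. By the Schwarz lemma,
$$|\phi|\le Cr^{-1}\tau^{-q}(r/\tau)^{1/k}=Cr^{-1}\tau^{4/k}\qquad(r\le|\pi-\xi_i|\le2r).$$

Let $h\in K$ and $U=S_nh$. The form $F^*\omega_n=\phi(F)\,dx$ is closed. By Stokes' theorem, (\ref{hat}) and (\ref{chi}),
\begin{align*}
\Big|\int_{\Gamma^\circ}U\omega_n\Big|&=\Big|\int_{M^\circ}\phi(F)\,(\chi\,dU+U\,d\chi)\wedge dx\Big|\\
&\le C\big(r^{-q}\sqrt\delta+r^{q+2}+\tau^{4/k}\big)\to0 .
\end{align*}

$\bullet$ The differentials $\omega_n$ are uniformly bounded on $\mathscr B$, and hence on the part of the $z$-sphere exterior to $\mathscr B$. So a subsequence converges to a holomorphic differential $\omega$ on a neighbourhood of the closed exterior of the curve $|X|=1$. The normalization gives $\omega\ne0$.

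Integrals along this curve satisfy $\int Sh\cdot\omega=0$ for $h\in K$. Also $\int Rh\cdot\omega=0$, because both factors are holomorphic in the exterior. Thus $\int h\,\omega=0$ for $h\in K$ and for $h\in K^\perp$. Taking $h=z,z^2,\dots$ shows that $\omega=0$, a contradiction.

So ${\rm gen}\,N\le m$ for large $n$. With (\ref{logest}), this proves Theorem \ref{T2}a).

\subsection{The case of a spectral gap}

$\bullet$ {\it The limit surface.} Assume now that $s_m(M_n)\ge s_*$. After the definition of $P$, Subsections \ref{constr} and \ref{compar} use $\delta$ only as a bound for $\|\db x\|^2$, $\|\db y\|^2$ and for $|P(x,y)|^2$ on the annulus $1-c\le|x|\le1+2c$. So they can be repeated with $P_\infty$ in place of $P$, and with another sequence tending to zero in place of $\delta_n$.

Then $N^\circ$ is independent of $n$: it is the normalization of the curve $P_\infty=0$ over $\overline\D$. The gluing maps converge, with all derivatives, to the map defined by $(X,Y)$. Let $N_\infty$ be the surface glued by the limit map. The surfaces $N$ are mapped onto $N_\infty$ by diffeomorphisms that fix $\Gamma$ and have dilatation tending to $1$. Therefore
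$$\dE(M_n,N_\infty)\to0 .$$
By (\ref{lower}), $s_m(N_\infty)\ge s_*$ and $s_{m+1}(N_\infty)=0$. So $N_\infty$ has genus $m$.

The operators $T$ of the surfaces $M_n$ converge in norm. Because of the gap, so do their spectral projections onto $\mathscr H_n$. Hence the trace of every smooth holomorphic function on $N_\infty$ is a limit in $\mathfrak h$ of elements of $\mathscr H_n$.

$\bullet$ {\it The map $F$.} From now on $\delta=s_{m+1}(M_n)$ again. Let $w_2,\dots,w_l$ be holomorphic functions that embed $N_\infty$ and have mean zero on $\Gamma$. Approximate their traces by $f_j\in\mathscr H_n$, and put
$$W=(x,\hat f_2,\dots,\hat f_l),\qquad w=(\pi,w_2,\dots,w_l).$$
The map $w$ embeds $N^+=\{|\pi|<1+2c\}\subset N_\infty$ as a closed submanifold $V$ of $\Omega=\{|\zeta|<1+2c\}\times\mathbb C^{l-1}$. The sets $W(M^\circ)$ lie in a fixed compact set $\Omega_0\subset\Omega$. On $M^\circ$ we have $\|dW\|\le C$ and $\|\db W\|^2\le C\delta$. Near $\mathscr B$, the map $W$ is holomorphic and converges to $w$, by Vitali's theorem.

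Since $\Omega$ is Stein, $V$ is the zero set of a holomorphic vector function $G$, and a neighbourhood of $V$ retracts holomorphically onto $V$ \cite{DG}. Fix a cutoff $\chi_0$ that equals $1$ near $V\cap\Omega_0$ and is supported in this neighbourhood. Redefine $\chi=\chi_0(W)$. On ${\rm supp}\,\chi$, let $F$ be the composition of $W$, the retraction and $w^{-1}$. We take the support of $\chi_0$ so close to $V$ that $|\pi\circ F-x|\le c/4$.

Near $\mathscr B$ the map $F$ is conformal and close to the identity. Redefine $N$ by gluing $M\setminus M^\circ$, by means of $F$, to the domain in $N^+$ bounded by $F(\Gamma^\circ)$. Then ${\rm gen}\,N=m$. Extend $F$ and $\chi$ outside $M^\circ$ as before.

$\bullet$ {\it Energy of the exceptional set.} We claim that
\begin{equation}\label{bad}
\int_{\{\chi\ne1\}}|dW|^2\le C\delta .
\end{equation}
On $\Omega$ put $\psi(\xi)=\Phi(\log|G(\xi)|^2+|\xi|^2)$. Here $\Phi$ is smooth, convex and nondecreasing, vanishes near $-\infty$, and has $\Phi'\ge1$ at the values that its argument takes on $\Omega_0\cap\{\chi_0\ne1\}$. The Levi form $\mathscr L$ of $\psi$ is nonnegative and bounded on $\Omega_0$. On $\Omega_0\cap\{\chi_0\ne1\}$ it dominates the Euclidean form. Since $\psi$ vanishes near $W(\Gamma^\circ)$, Stokes' theorem gives
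$$0=\int_{M^\circ}W^*(i\partial\db\psi)=2\int_{M^\circ}\big[\mathscr L(W_z)-\mathscr L(W_{\bar z})\big]d^2z .$$
Together with $\|\db W\|^2\le C\delta$, this proves (\ref{bad}).

$\bullet$ {\it The estimate.} Let $f,u,v$ be as in Subsection \ref{compar}, for the new $N$. Put
$$\beta(v)=8\Re\int\chi\,v_\zeta^2(F)F_zF_{\bar z}\,d^2z .$$
Both $\db F$ and $d\chi$ are supported where $|\pi\circ F|\le1-3c/4$. On the corresponding fixed compact subset of $N^+$, the functions $v$ and $|dv|$ are bounded. Cover this subset by finitely many charts and average $v_\zeta^2$ as in Section \ref{disc}. We get $\beta(v)=8\Re\int\mu v_\zeta^2\,d^2\zeta$, where $\mu$ is smooth, compactly supported, independent of $f$, and $O(\sqrt\delta)$. By (\ref{deform}),
$$E_{N^\mu}(f)=1+\beta(v)+O(\delta).$$
By Stokes' theorem and (\ref{bad}),
$$\int\chi F^*(|dv|^2dA)=1-\int d\chi\wedge F^*(v*dv)=1+O(\delta).$$
So (\ref{pull}) yields
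$$\int\chi|F^*dv|^2=1+\beta(v)+O(\delta),\qquad\int\chi|F^*(*dv)|^2=1-\beta(v)+O(\delta).$$
The extension $\chi\cdot v\circ F$ of $f$, the first equality and (\ref{bad}) give $E_M(f)\le1+\beta(v)+C\delta$. In particular, $u$ is bounded on $M^\circ$. The second equality gives
\begin{align*}
1=\int_\Gamma f*dv&=\int\chi\,du\wedge F^*(*dv)+O(\delta)\\
&\le E_M(f)^{1/2}\big(1-\beta(v)+C\delta\big)^{1/2}+C\delta ,
\end{align*}
so $E_M(f)\ge1+\beta(v)-C\delta$. Thus $\dE(M,N^\mu)\le C\delta$. Theorem \ref{T2}b) is proved.

\section{Sharpness}\label{ex}

The examples come from a count of parameters. A network of thin handles attached at $m+1$ points affects only $m$ of the numbers $s_j$, up to exponentially small terms. But it has $m(m+1)/2$ conductances, and a surface of low genus has too few moduli to imitate them.

$\bullet$ Let $I_0,\dots,I_m\subset\Gamma$ be disjoint closed arcs. On $\mathbb R^{m+1}$ modulo constants define the quadratic form
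$$C_M(\xi)=\inf\{E_M(f):\ f=\xi_i\ \text{on}\ I_i\}.$$
Clearly $|\log(C_M/C_N)|\le\dE(M,N)$. Let $\mathscr C_g$ be the set of the forms $C_N$ for all $N$ of genus at most $g$ and all choices of arcs. It lies in a space of dimension $m(m+1)/2$.

\begin{lemma}\label{Lcone}
For any quadratic form $C_*$, the set of all limits of $(C_n-C_*)/\varepsilon_n$, where $C_n\in\mathscr C_g$ and $\varepsilon_n\downarrow0$, has dimension at most $6g+2m-1$.
\end{lemma}

The proof is in Appendix \ref{AppB}. Under the hypothesis of Theorem \ref{T3}, every nonempty open set of forms therefore contains a form $G'$ such that
\begin{equation}\label{far}
{\rm dist}(C_*+G'/L,\ \mathscr C_g)\ge c/L\qquad\text{for all large }L .
\end{equation}

$\bullet$ Choose distinct points $c_0,\dots,c_m\in\D$ and numbers $r_{ij}>0$, $i<j$. Remove from $\D$ the discs $\{|b_{c_i}|<e^{-2\pi L}\}$. To each hole glue a copy of a fixed sphere with $m+1$ holes. Join the $i$-th and $j$-th copies by a flat cylinder of circumference $1$ and length $Lr_{ij}$. Call the resulting surface $M_L$.

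The annulus around each $c_i$ has resistance $L+O(1)$. The corresponding network has the form
$$G(\xi)=\min_{\eta}\Big[\sum_i(\xi_i-\eta_i)^2+\sum_{i<j}\frac{(\eta_i-\eta_j)^2}{r_{ij}}\Big].$$
On the orthogonal complement of the constants, its matrix is $(I+\Delta^{-1})^{-1}$, where $\Delta$ is the graph Laplacian with weights $1/r_{ij}$. So $G$ ranges over an open set as the $r_{ij}$ vary.

$\bullet$ We claim that, for the choices of the points $c_i$ made below,
\begin{equation}\label{small}
s_{m+1}(M_L)\le Ce^{-2\pi L}.
\end{equation}
Let $U$ be holomorphic in $\D$, with $Q(U)=1$ and all $U(c_i)=0$. Modulo constants, such functions span a subspace $\mathscr U$ of codimension $m$ in $H_+$. We have $|U|\le C|b_{c_i}|$ for $|b_{c_i}|\le1/2$. Cut $U$ off in the annuli $e^{-2\pi L}<|b_{c_i}|<2e^{-2\pi L}$ and extend it by zero. This shows that $\|\db u^U\|\le Ce^{-2\pi L}$.

By (\ref{defect}), $T=1+O(e^{-2\pi L})$ on $\mathscr U$. By conjugation, $T=-1+O(e^{-2\pi L})$ on $\overline{\mathscr U}$. Since $T$ is self-adjoint, these two subspaces are orthogonal up to the same error. Thus $E^*/E\ge1-Ce^{-2\pi L}$ on a subspace of codimension $2m$, and (\ref{small}) follows by min-max.

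$\bullet$ {\it Proof of Theorem \ref{T3}a).} Fix the arcs, and let $v_\xi$ be the harmonic function that realizes $C_\D(\xi)$. The linear map $\xi\mapsto v_\xi$ is injective and the $v_\xi$ are real analytic in $\D$. So we can fix points with $|c_i|<e^{-\ell}$ for which $H:\xi\mapsto(v_\xi(c_i))_i$ is invertible. For large $L$, the surface $M_L$ has a collar of width $\ell$.

Separate variables in the long annuli and cylinders. The nonconstant modes entering the annulus around $c_i$ have the same energy as in the unperforated disc, up to exponentially small errors. The constant modes give the network, with errors $O(1)$ in the resistances. Hence
$$C_{M_L}(\xi)=\min_{v|_{I_i}=\xi_i}\Big[\|dv\|^2_{L_2(\D)}+\frac1L\,G(\bar v_0,\dots,\bar v_m)\Big]+o(1/L),$$
where $\bar v_i$ is the mean of $v$ over a fixed small circle $|b_{c_i}|={\rm const}$, taken with respect to $\arg b_{c_i}$. Therefore
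$$C_{M_L}=C_\D+L^{-1}G\circ H+o(1/L).$$
Choose the $r_{ij}$ so that (\ref{far}) holds with $C_*=C_\D$ and $G'=G\circ H$. Then $\varrho_g(M_L)\ge c/L$. It remains to choose $L$ so that the right-hand side of (\ref{small}) equals $\delta$.

$\bullet$ {\it Proof of Theorem \ref{T3}b).} Fix distinct points $e_i\in\partial\D$. Put $c_i=(1-e^{-\pi L})e_i$, and let $I_i$ be the arc of length $e^{-\pi L}$ centered at $e_i$. The part of $\D$ between the scales $e^{-\pi L}$ and $1$ around $e_i$ is a strip of resistance $L+O(1)$. So $M_L$ consists of pieces of bounded conformal geometry joined by long strips and cylinders. The arc $I_i$ and the annulus around $c_i$ adjoin the same piece.

Test functions that are constant on the pieces and linear along the strips and cylinders show that the minimal energy is $O(1/L)$. Hence the minimizer is asymptotically constant on each piece, and
$$L\,C_{M_L}(\xi)\to G'(\xi):=\min_{\eta\in\mathbb R}\sum_i(\xi_i-\eta)^2+G(\xi).$$
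Choose the $r_{ij}$ so that (\ref{far}) holds with $C_*=0$. Since $C_{M_L}$ is itself of order $1/L$, we get $\varrho_g(M_L)\ge c$. Together with (\ref{small}), this completes the proof of Theorem \ref{T3}.

\appendix

\section{Proof of Lemma \ref{Lbar}}\label{AppA}

$\bullet$ We have $(1-|c|^2)\partial_cb_c=-1-\bar cb_c$ and $(1-|c|^2)\partial_{\bar c}b_c=b_c^2+cb_c$. Harmonic measure has no atoms, so $|\sigma|<1$. The implicit function theorem, applied to $u_{F,1}=0$, shows that $F$ is smooth and that
\begin{equation}\label{dF}
\frac{dF-\sigma\,d\bar F}{1-|F|^2}=du_{c,1}\big|_{c=F}.
\end{equation}

Let $z$ be a collar coordinate, and let $\varphi$ be the circle diffeomorphism that takes $z$ to the chosen parameter on $\Gamma$. As $p\to\Gamma$, the harmonic measure at $p$ differs from the Poisson measure at $z=z(p)$ by $o(1)$ in total variation. Put
$$c(p)=\varphi(z/|z|)\,\big(1-|\varphi'(z/|z|)|(1-|z|)\big).$$
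The image of the harmonic measure under $b_{c(p)}$ tends weakly to the uniform measure. By the continuity and M\"obius equivariance of the barycenter, the hyperbolic distance between $F(p)$ and $c(p)$ tends to zero, and $\sigma(p)\to0$. Since $|du_{c,1}|\le C(M)/(1-|z|)$, formula (\ref{dF}) shows that $F$ is Lipschitz up to $\Gamma$.

$\bullet$ By M\"obius equivariance it suffices to prove (\ref{loc}) for the ball $B(0,10)$. Put $u=u_{0,1}$ and $R_n=u_{0,n}-u^n$. Then $|u|\le1$, $|R_n|\le2$ and $R_n|_\Gamma=0$. By (\ref{stokes}), $\|du\|\le C$. As harmonic extensions minimize $\|\db\cdot\|$,
$$\|\db u_{0,n}\|\le\|\db(u^n)\|\le n\sqrt{a_0}.$$
Apply (\ref{stokes}) to $R_n$ and $R_nu$, and then use (\ref{leib}). This gives
\begin{equation}\label{Rn}
\|dR_n\|+\|R_n\,du\|\le Cn\sqrt{a_0}.
\end{equation}

For $c\in B(0,10)$, let $\alpha_n(c)$ and $\beta_n(c)$ be the Taylor coefficients of $b_c$ and $b_c^2$. They and their first derivatives in $c$ are $O(\lambda^n)$ for an absolute $\lambda<1$. We have
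$$u_{c,1}=b_c(u)+\sum\alpha_n(c)R_n,\qquad u_{c,2}=b_c(u)^2+\sum\beta_n(c)R_n .$$
Put $\rho=\sum\lambda^n|R_n|\le C$ and $\rho'=\sum\lambda^n|dR_n|$. Setting $c=F$ gives $|b_F(u)|\le C\rho$ and $|\sigma|\le C\rho$.

On the set $\{F\in B(0,10),\ |\sigma|\le1/2\}$, formula (\ref{dF}) now yields
$$|dF|\le C(|du|+\rho'),\qquad|\db F|\le C(|\db u|+\rho'+\rho|dF|).$$
Differentiating $\sigma=b_F(u)^2+\sum\beta_n(F)R_n$ yields
$$|d\sigma|\le C(\rho|du|+\rho|dF|+\rho').$$
Consequently,
$$|\db F|+|d\sigma|+|\sigma||dF|\le C(|\db u|+\rho|du|+\rho').$$
By (\ref{Rn}), the right-hand side has $L_2$-norm at most $C\sqrt{a_0}$. This proves (\ref{loc}).

\section{Proof of Lemma \ref{Lcone}}\label{AppB}

$\bullet$ We use the following facts. The structure $\mathbb R_{\rm an,exp}$ is o-minimal \cite{DM}. Convergent integrals of semialgebraic functions over a semialgebraic family of sets are definable in it as functions of the parameters \cite{CLR}. For a nonempty definable set $\Sigma$, one has $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$. A semialgebraic family is topologically trivial over each member of a finite semialgebraic partition of its base. For the last two facts see \cite{vdD}.

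$\bullet$ We first show that $\mathscr C_g$ is definable. Let $N$ have genus $g'\le g$. Double $N$ along the complement of the arcs, and then double the result along its boundary. We obtain a closed Riemann surface $X$ of genus $4g'+m$ with two commuting antiholomorphic involutions. The arcs give closed curves $O_0,\dots,O_m$, which we orient as the boundary of the first double.

The differential of the function that realizes $C_N(\xi)$ extends by reflection to a harmonic form on $X$. Up to sign, this form is Poincar\'e dual to the cycle $2\sum\xi_iO_i$. Hence
$$C_N(\xi)=\sup_\omega\frac{\big(\sum_i\xi_i\int_{O_i}\Re\omega\big)^2}{\|\Re\omega\|^2_{L_2(X)}},$$
where $\omega$ runs over the nonzero holomorphic differentials.

Tricanonically embedded curves with two such involutions and a point marked on each $O_i$ form a semialgebraic family. The condition on the topological type is semialgebraic, by triviality. The holomorphic differentials are rational forms of bounded degree, so they also form a semialgebraic family. Thus the integrals above, their supremum, and the set $\mathscr C_g$ are definable.

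$\bullet$ The Teichm\"uller space of surfaces of genus $g'$ with $2m+2$ points marked on the boundary circle has dimension $6g'-3+2(m+1)$. By the quasi-invariance of the Dirichlet integral, $C_N$ is a locally Lipschitz function on it. So $\dim\mathscr C_g\le6g+2m-1$.

The definable set
$$\Sigma=\{(\varepsilon,(C-C_*)/\varepsilon):\ 0<\varepsilon<1,\ C\in\mathscr C_g\}$$
has dimension at most $6g+2m$. The limits in Lemma \ref{Lcone} lie in the slice $\varepsilon=0$ of $\overline\Sigma\setminus\Sigma$. This proves the lemma.

\end{document}
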